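\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
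\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Rigidity of panel-regular $\tilde{A}_2$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Singer cyclic lattice acts on an $\tilde{A}_2$ building regularly on each type of edge and with cyclic vertex stabilizers. We show that for every prime power $q$ exactly one such lattice acts on a Bruhat--Tits building of order $q$. Every other one has the same automorphism group as its building, and quasi-isometric Singer cyclic lattices are isomorphic. These statements were known for $q \le 5$ from computer calculations. They prove a conjecture of Witzel in a sharp form.

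We also allow non-cyclic stabilizers. For all but finitely many $q$, every panel-regular lattice on a Bruhat--Tits building normalizes the known arithmetic one. For $q=4$ there is an exception.
\end{abstract}

\section{Introduction}

Buildings of type $\tilde{A}_2$ are simply connected triangle complexes whose vertex links are projective planes. We only consider those whose links have a finite order $q \ge 2$. Such a building is \emph{Bruhat--Tits} if it is associated to $\PGL_3$ of a finite-dimensional division algebra over a local field, and \emph{exotic} otherwise.

A \emph{Singer lattice} with parameter $q$ is a group $\Gamma$ of type-preserving automorphisms of such a building $X$ that is regular on the edges of each type. If its vertex stabilizers are cyclic, it is a \emph{Singer cyclic lattice}. By work of Essert \cite{Ess}, the Singer cyclic lattices are the groups
\begin{equation}\label{eq:presentation}
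\gen{\sigma_0,\sigma_1,\sigma_2 \mid \sigma_i^{q^2+q+1},\ \sigma_0^{E_{r,0}}\sigma_1^{E_{r,1}}\sigma_2^{E_{r,2}}\ (0 \le r \le q)},
\end{equation}
where the matrix $E$ has a zero row and each of its columns is a difference set modulo $q^2+q+1$. Taking the same Desarguesian difference set, in the same order, for all three columns gives a lattice $\Lambda_q$. It is an arithmetic subgroup of $\PGL_3(\F_q(\!(t)\!))$, see \cite[Section~5]{Wit}, which builds on \cite{CMSZ,CRT}.

Witzel \cite{Wit} showed that the number of Singer cyclic lattices grows super-exponentially with $q$. For $q \le 5$ he found, with the help of a computer, that all of them except $\Lambda_q$ are exotic, that the exotic ones satisfy $\Aut(\Gamma)=\Aut(X)$, and that no two are quasi-isometric. He conjectured that as $q \to \infty$ almost all Singer cyclic lattices are exotic and pairwise not quasi-isometric. Radu \cite{Rad} proved the first half of the conjecture, by showing that at most $(q(q^2-1)/3)^2$ of them act on Bruhat--Tits buildings. He also showed that the buildings of the others have discrete automorphism groups.

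We obtain the exact statements for all $q$. Links are not assumed to be Desarguesian, and no computer calculations are used. First, Radu's bound can be replaced by $1$.

\begin{introtheorem}\label{thm:A}
A Singer cyclic lattice with parameter $q$ acts on a Bruhat--Tits building if and only if $q$ is a prime power and the lattice is isomorphic to $\Lambda_q$.
\end{introtheorem}

In particular no Singer cyclic lattice acts on a Bruhat--Tits building in characteristic $0$ or over a non-commutative division algebra. By \cite{BCL} the $\Lambda_q$ are the only linear ones. In the exotic case we determine the automorphism group of the building.

\begin{introtheorem}\label{thm:B}
Let $\Gamma$ be a Singer cyclic lattice on an exotic building $X$. Then $\Gamma$ is the only Singer cyclic lattice on $X$, and conjugation defines an isomorphism $\Aut(X) \to \Aut(\Gamma)$.
\end{introtheorem}

Together these results give the quasi-isometry classification.

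\begin{introtheorem}\label{thm:C}
Quasi-isometric Singer cyclic lattices are isomorphic. If $q$ is a prime power and $n(q)$ is the number of Singer cyclic lattices with parameter $q$ up to isomorphism, then the exotic ones form exactly $n(q)-1$ quasi-isometry classes.
\end{introtheorem}

Since $n(q) \to \infty$, Witzel's conjecture follows. We then ask what remains true if the stabilizers are not cyclic.

\begin{introtheorem}\label{thm:D}
Let $q=p^\eta$ and $m=\gcd(3\eta,q^2+q+1)$. If $q+1>m^3(\sqrt{q}+1)$, then every Singer lattice with parameter $q$ on a Bruhat--Tits building normalizes a copy of $\Lambda_q$ acting on that building. For $q=4$ this conclusion is false.
\end{introtheorem}

As $m \le 3\log_2 q$, the inequality holds for all but finitely many $q$. We do not classify the non-cyclic Bruhat--Tits examples for the remaining values. Finally we count isomorphism classes.

\begin{introtheorem}\label{thm:E}
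Let $q=p^\eta$ tend to infinity.
\begin{enumerate}
\item The proportion of Singer lattices with $\Aut(X)=\Gamma$ tends to $1$, and likewise among Singer cyclic lattices. These lattices are exotic and pairwise not quasi-isometric.
\item The number of Singer cyclic lattices with Desarguesian links is asymptotic to $((q+1)!)^2/(162\eta^3)$.
\item Along primes $q \equiv 1 \bmod 3$, the proportion of Singer lattices that are Singer cyclic is at most $1/8+o(1)$.
\end{enumerate}
\end{introtheorem}

The second part says that the lower bound of \cite[Theorem~B]{Wit} is asymptotically sharp for Desarguesian links. The other two parts settle an ambiguity. The conjecture in \cite{Wit} is worded for Singer cyclic lattices, and is read that way in \cite{Rad} and above, but its displayed formula divides by the number of all Singer lattices. That formula is true if the word ``cyclic'' appears in both numerator and denominator, or in neither. It is false if the word appears only in the numerator.

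The main idea is the following. The edges of a Bruhat--Tits building carry projective lines, so every chamber has three tangent lines. Their tensor product has a natural connection, which local symmetry forces to be flat. For a Singer cyclic lattice the holonomy of this connection is a quotient of two binary cubic norm forms, and these forms determine the columns of $E$.

The paper is organized as follows. Sections~\ref{sec:planes} and~\ref{sec:lattices} describe Singer lattices by colorings of projective planes. Section~\ref{sec:auts} treats building automorphisms and Section~\ref{sec:holonomy} the connection. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proven in Section~\ref{sec:BT}, Theorem~\ref{thm:D} in Section~\ref{sec:noncyclic}, and Theorem~\ref{thm:E} in Section~\ref{sec:census}.

\section{Singer groups and colorings}\label{sec:planes}

Put $\delta=q^2+q+1$. This number is odd and not divisible by $9$, and $\gcd(\delta,q-1)$ is $3$ if $q\equiv 1 \bmod 3$ and $1$ otherwise. A \emph{Singer group} of a finite projective plane is a group of collineations that is regular on points. It is then regular on lines as well \cite[4.2.7]{Dem}.

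When $q=p^\eta$ we write $F=\F_q$ and $L=\F_{q^3}$, with trace $\Tr$ and norm $N$ from $L$ to $F$, and we put
\[
V=\ker\Tr,\qquad S=L^\times/F^\times,\qquad C=\Gal(L/\F_p),\qquad \varphi\colon a\mapsto a^q .
\]
The \emph{standard plane} has the points $Fx$ and the lines $y^\perp=\{a\in L \mid \Tr(ya)=0\}$, for $x,y\in L^\times$. The group $S$ is a cyclic Singer group of it, with normalizer $S\rtimes C$ in $\PGaL_3(q)$. We need the following classical results.

\begin{theorem}\label{thm:classical}
Let $K$ be a point-transitive collineation group of a projective plane of order $q$.
\begin{enumerate}
\item If $K$ is $2$-transitive on points \cite{OW} or contains a non-trivial perspectivity \cite{Wag}, then the plane is Desarguesian and $K\ge\PSL_3(q)$.
\item The same conclusion holds if $K$ contains two distinct cyclic Singer groups \cite{Ott,Kan}.
\item Every Singer group of the standard plane is conjugate into $S\rtimes C$, and every cyclic one is conjugate to $S$ \cite{EK,Ber}.
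\end{enumerate}
\end{theorem}

In the second part, Ott's theorem shows that the plane is Desarguesian. By Kantor's theorem the group generated by the two Singer groups then contains $\PSL_3(q)$ or is conjugate into $S\rtimes\gen{\varphi}$. The latter is impossible: $\varphi$ does not centralize $S^3$, so $S$ is the only cyclic subgroup of order $\delta$ in $S\rtimes\gen{\varphi}$.

Let $R$ be a set of $q+1$ colors. Consider a projective plane whose flags are colored so that every color occurs exactly once at each point and at each line. A color-preserving collineation that fixes a point or a line is trivial. If the color-preserving collineations are transitive on points, they therefore form a Singer group $H$, whose orbits on flags are the color classes. We then call the isomorphism class of the colored plane a \emph{Singer structure}. Every Singer group arises in this way. The group $\Sym(R)$ acts on the set $\Omega$ of Singer structures, and the stabilizer of a structure is the quotient of the normalizer of $H$ by $H$.

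The \emph{standard coloring} gives the flag $(Fx,y^\perp)$ the color $Fxy\in\P(V)$. Its Singer group is $S$, and it is preserved by the polarity $Fx\leftrightarrow x^\perp$. So the cyclic Desarguesian structures are given by bijections $R\to\P(V)$, and two bijections give the same structure if and only if they differ by an element of $C$.

For $a\in L$ and $z,w\in V$ put
\[
j(a)=a^q-a^{q^2},\qquad \gen{z,w}=z^qw^{q^2}-z^{q^2}w^q .
\]
Then $j$ induces an $F$-linear isomorphism $L/F\to V$. Using $z^q+z^{q^2}=-z$ we find
\begin{equation}\label{eq:trace}
\gen{z,j(a)}=-\Tr(za),
\end{equation}
so $\gen{\cdot,\cdot}$ is a non-degenerate alternating $F$-valued form on $V$. If $j(a)=z$, then $za\in V$ by \eqref{eq:trace}, and
\begin{equation}\label{eq:norm}
\gen{z,za}=-z^qz^{q^2}j(a)=-N(z).
\end{equation}
On the points of the line $y^\perp$, and on the lines through the point $Fx$, the standard coloring is induced by the linear isomorphisms
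\begin{equation}\label{eq:charts}
y^\perp\to V,\ a\mapsto ya\qquad\text{and}\qquad L/Fx\to V,\ a\mapsto j(a/x).
\end{equation}
For the second map note that $\gen{xy,j(a/x)}=-\Tr(ya)$ vanishes for $a\in y^\perp$.

\begin{lemma}\label{lem:cubic}
Let $g,g'\colon U\to V$ be $F$-linear isomorphisms. If $N(gz)/N(g'z)$ takes the same value at four distinct points of $\P(U)$, then $g'\in F^\times\gen{\varphi}g$. In particular $g$ and $g'$ define the same Singer structure on $\P(U)$.
\end{lemma}

\begin{proof}
The binary cubic forms $N\circ g$ and $N\circ g'$ are proportional, since a linear combination of them has four zeros. Over $L$ each is a product of three conjugate linear forms. Hence $g'=s\cdot\varphi^kg$ for some $k$ and some $s\in L^\times$. Then $sV=V$, so $s\in F$ because $V$ is not an $L$-subspace.
\end{proof}

\begin{lemma}\label{lem:fibers}
Let $q\ge7$ and let $\chi\colon S\to\Z/3\Z$ be a surjective homomorphism. The largest fiber of $\chi$ on $\P(V)\subseteq S$ has at least $4$ and at most $q-2$ elements.
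\end{lemma}

\begin{proof}
Every non-trivial element of $S$ is uniquely a quotient of two elements of $\P(V)$. So the sizes $k_i$ of the fibers satisfy $\sum k_i(k_i-1)=\delta/3-1=(q-1)(q+2)/3$. If all $k_i\le3$, this is at most $2(q+1)$, which forces $q\le 6$. If some $k_i\ge q-1$, it is at least $(q-1)(q-2)$, which forces $q\le4$.
\end{proof}

\section{Singer lattices}\label{sec:lattices}

The vertices of a building $X$ have types in $\Z/3\Z$. In the link of a vertex of type $i$ we regard the vertices of type $i+1$ as points and those of type $i+2$ as lines. The \emph{panel} of an edge is the set of chambers containing it.

A Singer lattice $\Gamma$ has $q+1$ orbits of chambers, and every panel contains one chamber of each. We label the orbits by $R$. The link of every vertex of type $i$ then carries the same Singer structure $\omega_i$, with the vertex stabilizer as its Singer group. For the lattice \eqref{eq:presentation}, the structure $\omega_i$ has points and lines indexed by $\Z/\delta\Z$, and $(a,b)$ is a flag of color $r$ when $a-b=E_{r,i}$. Thus $\Lambda_q$ has $\omega_0=\omega_1=\omega_2$ cyclic and Desarguesian. Essert proved that every triple in $\Omega^3$ comes from a Singer lattice \cite[Section~5]{Ess}. The following form of uniqueness will be convenient.

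\begin{lemma}\label{lem:develop}
Let $X$ and $X'$ be buildings with colored chambers, such that in both of them all links of type $i$ represent $\omega_i\in\Omega$. Given chambers $c$ of $X$ and $c'$ of $X'$ of the same color, there is a unique isomorphism $X\to X'$ that preserves types and colors and takes $c$ to $c'$. In particular, the automorphisms of $X$ that preserve types and colors form a Singer lattice.
\end{lemma}

\begin{proof}
A gallery starting at $c$ is determined by the types of the panels it crosses and the colors of the chambers it enters. Send it to the gallery starting at $c'$ with the same data. A closed subgallery around a vertex is sent to a closed one, because the colored links are isomorphic and their Singer groups are transitive on each color class. Buildings are simply $2$-connected \cite[Theorem~4.3]{Ron}, so we get a well-defined map on chambers. Its inverse is constructed in the same way.
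\end{proof}

Every quasi-isometry between two of our buildings is at bounded distance from a unique isomorphism (\cite[Theorem~1.1.3]{KL}, \cite[Theorem~III]{KW}). Consequently, as in \cite[Section~3]{Wit}, quasi-isometric Singer lattices have isomorphic buildings, and every isomorphism of Singer lattices is induced by a unique isomorphism of buildings. Let $\Sym(R)\times S_3$ act on $\Omega^3$ by recoloring and by permuting the entries, where odd permutations also pass to dual planes. Lemma~\ref{lem:develop} now gives:

\begin{corollary}\label{cor:orbits}
Isomorphism classes of Singer lattices correspond to orbits of $\Sym(R)\times S_3$ on $\Omega^3$. The group $\Aut(\Gamma)$ is the normalizer of $\Gamma$ in $\Aut(X)$, and $\Aut(\Gamma)/\Gamma$ is the stabilizer of the corresponding triple.
\end{corollary}

Let $c=\{v_0,v_1,v_2\}$ be a chamber, with $v_i$ of type $i$. A \emph{relation} at $c$ is a triple of elements $h_i\in\Gamma_{v_i}$ with $h_0h_1h_2=1$. Since $\Gamma$ is regular on edges, relations correspond bijectively to the chambers $d$ in the panel of $\{v_0,v_1\}$, via
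\begin{equation}\label{eq:relation}
d=\{v_0,v_1,h_1v_2\},\qquad h_0d=\{v_0,h_0v_1,v_2\},\qquad h_1^{-1}d=h_2h_0d=\{h_2v_0,v_1,v_2\}.
\end{equation}

\section{Building automorphisms}\label{sec:auts}

Let $X$ be a building with a Singer lattice $\Gamma$. Let $G$ be its group of type-preserving automorphisms, and let $G(v)$ be the group induced by $G_v$ on $\lk v$. We call $X$ \emph{locally projective} if all links are Desarguesian and $G(v)\ge\PSL_3(q)$ for all $v$. Bruhat--Tits buildings are locally projective.

\begin{proposition}\label{prop:dichotomy}
Suppose that $X$ is not locally projective. Then every $G_v$ acts faithfully on $\lk v$, and there is at most one Singer cyclic lattice on $X$.
\end{proposition}

\begin{proof}
Suppose that $\lk v$ is Desarguesian and $G(v)\ge\PSL_3(q)$ for some $v$, and let $w$ be adjacent to $v$. The stabilizer of $\{v,w\}$ is $2$-transitive on its panel, and $G(w)$ is transitive on points and on lines. So $G(w)$ is $2$-transitive on points or on lines, and by Theorem~\ref{thm:classical}(1) the vertex $w$ has the same property as $v$. By connectedness $X$ is locally projective, contrary to our assumption.

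Theorem~\ref{thm:classical} therefore shows that no $G(v)$ contains a non-trivial perspectivity or two distinct cyclic Singer groups. An element of $G_v$ that is trivial on $\lk v$ induces a perspectivity on the link of each neighbor, so it is trivial there too. Inductively it is trivial on $X$. It follows that two Singer cyclic lattices on $X$ have the same vertex stabilizers. They are generated by these, so they are equal.
\end{proof}

If links are Desarguesian, the panel of an edge $\{u,w\}$ is a projective line in two ways, one coming from $\lk u$ and one from $\lk w$. The next lemma is essentially \cite[Theorem~C]{Rad}.

\begin{lemma}\label{lem:compatible}
If $X$ is locally projective, the two parametrizations of any panel differ by a semilinear map.
\end{lemma}

\begin{proof}
For $q\le4$ every permutation of a projective line is semilinear. Let $q\ge5$. In either parametrization the stabilizer of the edge induces a group between $\PSL_2(q)$ and $\PGaL_2(q)$. The two copies of $\PSL_2(q)$ coincide, each being the last term of the derived series of this group. The normalizer of $\PSL_2(q)$ in the symmetric group of the line is $\PGaL_2(q)$.
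\end{proof}

The following consequence of known results will only be needed for $q\in\{2,4\}$.

\begin{proposition}\label{prop:RT}
If $X$ is locally projective, then it is Bruhat--Tits.
\end{proposition}

\begin{proof}
The group $G$ is chamber-transitive and has non-trivial chamber stabilizers. By Timmesfeld's classification \cite{Tim}, see also \cite[Section~6]{Wit}, a discrete type-preserving chamber-transitive group on an $\tilde A_2$ building with Desarguesian links is chamber-regular. So $G$ is not discrete. By \cite[Theorem~A]{Rad}, an $\tilde A_2$ building for which $G$ is non-discrete and transitive on each type of edge is Bruhat--Tits.
\end{proof}

\section{Holonomy}\label{sec:holonomy}

In this section $X$ is locally projective and has an \emph{$F$-structure}. By this we mean that every link is identified with the plane of an $F$-vector space $W_v$, in such a way that the two parametrizations of each panel differ by a linear map. An element of $G$ that is linear on one link is linear on the neighboring links, since this can be tested on a single panel. It is therefore linear on all links.

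The \emph{tangent line} of a projective line $\P(U)$ at a point $x$ is $\Hom(x,U/x)$. Linear projective isomorphisms induce well-defined isomorphisms of tangent lines. So a chamber $c$ has a tangent line in each of its three panels, and we let $\calL(c)$ be their tensor product.

Consider an edge $\{u,w\}$, where $w$ is the point $x\subset W_u$ of $\lk u$ and $u$ is the line $\ell\subset W_w$ of $\lk w$. The two parametrizations of its panel are related by a linear isomorphism $f\colon W_u/x\to\ell$, unique up to scalars. A chamber $c$ in this panel is a flag $(x,y)$ in $\lk u$ and a flag $(x',\ell)$ in $\lk w$, where $x'=f(y/x)$. We have
\[
\calL(c)=\Hom(x,y/x)\otimes\Hom(y/x,W_u/y)\otimes\Hom(\ell/x',W_w/\ell).
\]
Composing the three factors by means of $f\colon W_u/y\to\ell/x'$ gives an isomorphism
\begin{equation}\label{eq:transport}
\calL(c)\to\Hom(x,W_w/\ell),
\end{equation}
whose target does not depend on $c$. A section of $\calL$ over the panel is \emph{parallel} if its image under \eqref{eq:transport} is constant. This notion does not depend on the choice of $f$, and it is preserved by linear automorphisms.

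\begin{lemma}\label{lem:flat}
For every vertex $v$ there is a non-zero section of $\calL$ over the chambers containing $v$ that is parallel on every panel through $v$. It is unique up to scalars.
\end{lemma}

\begin{proof}
To each vertex of the graph $\lk v$ we attach the line of parallel sections over the corresponding panel. Each edge of $\lk v$ is a chamber, and evaluation at this chamber identifies the lines at its two ends. We have to show that the holonomy $H_1(\lk v;\Z)\to F^\times$ of this local system is trivial.

We use the familiar argument for the coinvariants of the Steinberg module. The homology is generated by the oriented hexagons $[a,b,c]$ of ordered triangles of the plane. The holonomy is invariant under $\PSL_3(q)$, which is transitive on ordered triangles, so it takes the same value $\kappa$ on all of them. From $[b,a,c]=-[a,b,c]$ we get $\kappa^2=1$. If $a,b,b'$ are distinct points of a line not containing $c$, then $[a,b,c]+[b,b',c]+[b',a,c]=0$, so $\kappa^3=1$. Hence $\kappa=1$.
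\end{proof}

We now compute the parallel sections. Let $U$ be a $2$-dimensional space with a non-zero alternating form. For $z\in U\setminus\{0\}$ let $\theta_z$ be the tangent vector at $Fz$ defined by $\gen{z,\theta_z(z)}=1$. Identify $W_u$ and $W_w$ linearly with $L$, and identify the panel of $\{u,w\}$ linearly with $\P(U)$. On this panel the standard colorings of $\lk u$ and $\lk w$ are induced by linear isomorphisms $g_u,g_w\colon U\to V$. We use these to regard both links as colored by $\P(U)$. Let $c_z$ be the chamber in the panel that has color $Fz$. Each edge of $c_z$ contains $u$ or $w$, so by \eqref{eq:charts} the colorings identify all three tangent lines of $c_z$ with the tangent line of $\P(U)$ at $Fz$.

\begin{lemma}\label{lem:formula}
The section $c_z\mapsto N(g_uz)N(g_wz)\,\theta_z^{\otimes3}$ is parallel.
\end{lemma}

\begin{proof}
Write $\doteq$ for equality up to a non-zero factor that does not depend on $z$. Let $x=Fx_u$ and $\ell=y_w^\perp$, and fix $e_w$ with $\Tr(y_we_w)=1$. By \eqref{eq:charts} we may take
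\[
f(a)=y_w^{-1}\,g_wg_u^{-1}j(a/x_u).
\]
Put $z_u=g_uz$, $z_w=g_wz$, $y_u=z_u/x_u$ and $x_w=z_w/y_w$. Then $c_z$ is the flag $(Fx_u,y_u^\perp)$ in $\lk u$ and the flag $(Fx_w,y_w^\perp)$ in $\lk w$. Choose $e_u$ with $\Tr(y_ue_u)=1$, and choose $b_u,b_w$ with $j(b_u/x_u)=z_u$ and $j(b_w/x_w)=z_w$. By \eqref{eq:trace} and \eqref{eq:norm} we have $b_u\in y_u^\perp$, $b_w\in y_w^\perp$ and, for $*\in\{u,w\}$,
\[
\gen{z_*,y_*b_*}=-N(z_*),\qquad \gen{z_*,j(e_*/x_*)}=-1 .
\]
In view of \eqref{eq:charts} this means that the tangent vectors in the three panels satisfy
\[
(x_u\mapsto b_u)\doteq N(z_u)\theta_z,\qquad (b_u\mapsto e_u)\doteq\theta_z,\qquad (b_w\mapsto e_w)\doteq\theta_z .
\]
Write $f(e_u)\equiv\lambda b_w \bmod Fx_w$. Then
\[
-\lambda N(z_w)=\gen{z_w,y_wf(e_u)}\doteq\gen{z_u,j(e_u/x_u)}=-1 ,
\]
so $\lambda\doteq N(z_w)^{-1}$. The map \eqref{eq:transport} takes the product of the three tangent vectors to $x_u\mapsto\lambda e_w$. So it takes $N(z_u)N(z_w)\theta_z^{\otimes3}$ to a constant multiple of $x_u\mapsto e_w$.
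\end{proof}

Let $c=\{v_0,v_1,v_2\}$ be a chamber. Identify each $W_{v_i}$ linearly with $L$, and let $S_i$ be the resulting copy of $S$. Suppose that linear isomorphisms $g_i\colon U\to V$ are given such that the resulting colorings of the three links by $\P(U)$ agree on each panel of $c$. Put $N_i=N\circ g_i$, and let $H_i$ be the group of elements of $\Gamma_{v_i}$ that act on $\lk v_i$ as elements of $S_i$.

\begin{proposition}\label{prop:key}
There are a constant $\gamma\in F^\times$ and a homomorphism $\chi\colon H_0\to F^\times$ with the following property. If $(h_0,h_1,h_2)\in H_0\times H_1\times H_2$ is a relation at $c$ and the corresponding chamber $d$ has color $Fz$, then
\[
N_2(z)/N_1(z)=\gamma\,\chi(h_0).
\]
\end{proposition}

\begin{proof}
Let $s$ be the section at $v_0$ given by Lemma~\ref{lem:flat}. The group $H_0$ acts linearly, so by uniqueness there is a homomorphism $\chi$ with $s(hd)=\chi(h)\,h(s(d))$ for all $h\in H_0$ and all chambers $d\ni v_0$. Lemma~\ref{lem:formula} for the edges $\{v_0,v_1\}$ and $\{v_2,v_0\}$ gives constants $\alpha,\beta$ with
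\[
s(d)=\alpha N_0(z)N_1(z)\theta_z^{\otimes3},\qquad s(h_0d)=\beta N_2(z)N_0(z)\theta_z^{\otimes3}.
\]
It remains to check that $h_0$ respects the identifications of tangent lines used in these two formulas. For the two panels through $v_0$ this holds because $h_0$ preserves the coloring of $\lk v_0$. The third panel of $d$ is colored through $\lk v_1$, and the third panel of $h_0d$ is colored through $\lk v_2$. The elements $h_1^{-1}$ and $h_2$, respectively, carry them to the panel of $\{v_1,v_2\}$ preserving colors. There the two colorings agree, and $h_2h_0=h_1^{-1}$.
\end{proof}

\section{Bruhat--Tits lattices}\label{sec:BT}

\begin{theorem}\label{thm:main}
A Singer cyclic lattice on a locally projective building is isomorphic to $\Lambda_q$.
\end{theorem}

The structures $\omega_i$ of such a lattice are given by bijections $R\to\P(V)$. By Lemma~\ref{lem:compatible} and \eqref{eq:charts} these differ by semilinear maps. Since $C$ surjects onto $\Aut(F)$, we can arrange that $R=\P(U)$ and that the bijections are induced by linear maps $g_i\colon U\to V$. Identifying each colored link with the standard plane then defines an $F$-structure on $X$. Proposition~\ref{prop:key} applies with $H_i=\Gamma_{v_i}\cong S$, so it applies to every color. By \eqref{eq:relation} the element $h_0\in S$ is the quotient of the standard colors of $d$ and $c$ in $\lk v_0$. Rotating the types, we obtain homomorphisms $\chi_i\colon S\to F^\times$ and constants $\gamma_i$ with
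\begin{equation}\label{eq:main}
N_{i+2}(z)/N_{i+1}(z)=\gamma_i\,\chi_i(g_iz)\qquad\text{for all } z\in U\setminus\{0\},\ i\in\Z/3\Z .
\end{equation}
We have to deduce that $\omega_0=\omega_1=\omega_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q\notin\{2,4\}$]
If $\chi_i$ is trivial, the right hand side of \eqref{eq:main} is constant on $q+1\ge4$ points. Otherwise $\chi_i$ has order $3$ and $q\equiv1\bmod3$, so $q\ge7$. Then the right hand side is constant on four points by Lemma~\ref{lem:fibers}. In both cases $\omega_{i+1}=\omega_{i+2}$ by Lemma~\ref{lem:cubic}.
\end{proof}

For the two remaining values of $q$ we look at the splittings of Hjelmslev planes that were considered in \cite{Ess,Wit}. Let $v$ be a vertex. For a neighbor $w$, let $A_w$ be the set of vertices opposite to $v$ in $\lk w$. For $a\in A_w$ and an edge $\{w,w'\}$ of $\lk v$, let $\pr_{w'}(a)$ be the chamber on $\{w,w'\}$ that is closest to $a$ in $\lk w$. A \emph{splitting} at $v$ is a family of elements $a_w\in A_w$ such that $\pr_{w'}(a_w)=\pr_w(a_{w'})$ for all edges $\{w,w'\}$ of $\lk v$.

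Let $\omega$ be a cyclic Desarguesian structure. A line $\ell$ and a point $a\notin\ell$ define a map $R\to R$, which takes the color of the flag $(x,\ell)$ to the color of the flag $(x,xa)$. Let $\Sigma(\omega)$ be the set of these maps. As $\omega$ is self-dual, the dual construction gives the same set.

\begin{lemma}\label{lem:splitting}
Let $q\in\{2,4\}$. There is a splitting at a vertex $v$ of type $i$ if and only if $\Sigma(\omega_{i+1})\cap\Sigma(\omega_{i+2})\ne\emptyset$.
\end{lemma}

\begin{proof}
A $\Gamma_v$-invariant family is determined by $a_w$ and $a_{w'}$ for one neighbor of each type, and these can be chosen freely. They define elements of $\Sigma(\omega_{i+1})$ and $\Sigma(\omega_{i+2})$. Chambers in a panel are determined by their colors, so the family is a splitting if and only if these two maps are equal.

It remains to see that if there is a splitting, there is an invariant one. Each $A_w$ is an affine plane over $F$, hence an affine space over $\F_2$. The projections take values in sets of $q$ chambers. They are affine for the unique structure of an affine $\F_2$-space on a set with $2$ or $4$ elements. So the splittings form an affine space over $\F_2$, on which $\Gamma_v$ acts affinely. As $\Gamma_v$ has odd order, the barycenter of an orbit is a fixed point.
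\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q\in\{2,4\}$]
Let $B=\{3,6,12\}\subset\Z/21\Z$. For $q=2$ take the difference set $D=B$ in $3\Z/21\Z$, and put $\pi=(6\ 12)$. For $q=4$ take $D=B\cup\{7,14\}$ in $\Z/21\Z$, and put $\pi=(6\ 12)(7\ 14)$. Let $\omega$ be the structure on $R=D$ in which the flag $(a,b)$ has color $a-b$. Suppose that the $\omega_i$ are not all equal. We claim that after recoloring and rotating types,
\begin{equation}\label{eq:exception}
\omega_1=\omega_2=\omega,\qquad\omega_0=\pi\omega .
\end{equation}
For $q=2$ this is clear, since $\omega$ and $\pi\omega$ are the only cyclic structures.

For $q=4$ the $N_i$ are non-constant functions $R\to F^\times\cong\Z/3\Z$. Let $n_i\neq0$ be their classes in $\F_3^R$ modulo constants. Every homomorphism $S\to F^\times$ is a power of $N$. So \eqref{eq:main} gives linear relations among $n_0,n_1,n_2$ with coefficient vectors of the form
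\[
(*,-1,1),\qquad(1,*,-1),\qquad(-1,1,*).
\]
These are not all proportional, since each would then be the negative of the next. Hence the $n_i$ agree up to sign. By Lemma~\ref{lem:cubic}, equal classes give equal structures. So we may assume that $\omega_1=\omega_2=\omega$ and $n_0=-n_1$. Up to a constant, $n_1$ is reduction modulo $3$ on $D$, up to sign. The permutation $\pi$ lies in $A_5=\PGL_2(4)$ and takes $n_1$ to $-n_1$. Lemma~\ref{lem:cubic} gives $\omega_0=\pi\omega$, proving \eqref{eq:exception}.

By Lemma~\ref{lem:splitting} there is a splitting at the vertices of type $0$. By Proposition~\ref{prop:RT} the building is Bruhat--Tits, so $\Aut(X)$ is vertex-transitive and there is also a splitting at the vertices of type $1$. Thus $\Sigma(\omega)$ meets $\Sigma(\pi\omega)=\pi\Sigma(\omega)\pi^{-1}$. We show that this is false.

The elements of $\Sigma(\omega)$ are the maps $\tau_k$ for $k\notin D$, where $\tau_k(d)=d'$ if $d-k=d'-d''$ with $d',d''\in D$. We have $\tau_{2k}(2d)=2\tau_k(d)$. Up to this symmetry $k\in\{0,9,1,5\}$, and only the first two values occur for $q=2$. Each $\tau_k$ sends an element $d\in B$ forward to $2d$, backward to $4d$, or out of $B$. We record the number of forward steps, the number of backward steps, and the number of distinct images outside $B$:
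\[
\begin{array}{c|ccc|c}
k&\tau_k(3)&\tau_k(6)&\tau_k(12)&\text{counts}\\\hline
0&6&12&3&(3,0,0)\\
9&6&3&6&(1,2,0)\\
1&14&12&14&(1,0,1)\\
5&12&7&14&(0,1,2)
\end{array}
\]
The counts are invariant under the symmetry. Conjugation by $\pi$ exchanges the first two counts, and none of the resulting triples appears in the table.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}]
Bruhat--Tits buildings are locally projective, and the building of $\Lambda_q$ is Bruhat--Tits. So Theorem~\ref{thm:main} gives Theorem~\ref{thm:A}. It also shows that an exotic building with a Singer cyclic lattice $\Gamma$ is not locally projective. By Proposition~\ref{prop:dichotomy}, $\Gamma$ is then the only Singer cyclic lattice on $X$, and in particular it is normal in $\Aut(X)$. Theorem~\ref{thm:B} follows from Corollary~\ref{cor:orbits}.

Two quasi-isometric Singer cyclic lattices act on the same building. If it is exotic they are equal, and otherwise both are isomorphic to $\Lambda_q$. This is Theorem~\ref{thm:C}.
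\end{proof}

\begin{remark}
Theorem~E of \cite{Wit}, in its arXiv version, also asserts that $\Aut(X)$ is not transitive on types in the exotic case for $q \le 5$. This clause needs to be corrected. For $q\ge3$ let $\omega$ be cyclic and Desarguesian. Its stabilizer is cyclic, so there is a $3$-cycle $\pi$ with $\pi\omega\ne\omega$. The lattice of $(\omega,\pi\omega,\pi^2\omega)$ is exotic by Theorem~\ref{thm:A}, and it has a type-rotating automorphism by Corollary~\ref{cor:orbits}. For $q=3$ an example is given by the matrix with rows $(0,0,0)$, $(1,5,11)$, $(11,1,5)$, $(5,11,1)$.
\end{remark}

\section{Non-cyclic stabilizers}\label{sec:noncyclic}

In this section we prove Theorem~\ref{thm:D}. The idea is to find enough relations that behave as in the cyclic case.

\begin{proposition}
Let $m=\gcd(3\eta,\delta)$ and suppose that $q+1>m^3(\sqrt q+1)$. Then every Singer lattice $\Gamma$ on a locally projective building normalizes a Singer cyclic lattice isomorphic to $\Lambda_q$.
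\end{proposition}

\begin{proof}
By Theorem~\ref{thm:classical}(3) we can choose, $\Gamma$-equivariantly, a cyclic Singer group $S_v$ of each link that is normalized by $\Gamma_v$. The index of $\Gamma_v\cap S_v$ in $\Gamma_v$ divides both $3\eta$ and $\delta$. If $m=1$ we are done by Theorem~\ref{thm:main}, so let $m\ge3$. Then $q\ge7$. The group $K_v=S_v^m$ is a normal subgroup of $\Gamma_v$ of index $m$, and its order is prime to $q-1$.

Let $R_v$ be the set of $S_v$-orbits of chambers containing $v$. It is identified with $\P(V)$, canonically up to $C$. The panel of an edge $\{u,w\}$ maps bijectively to $R_u$ and to $R_w$. This gives a bijection $t_{uw}\colon R_u\to R_w$, which is semilinear by Lemma~\ref{lem:compatible}. For a chamber $d=\{u_0,u_1,u_2\}$ put $\hol(d)=t_{u_2u_0}t_{u_1u_2}t_{u_0u_1}$. This permutation of $R_{u_0}$ fixes the orbit of $d$. If $d$ corresponds to the relation $(h_0,h_1,h_2)$ at $c=\{v_0,v_1,v_2\}$, then equivariance gives
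\begin{equation}\label{eq:hol}
\hol(d)=h_0^{-1}\,t_{v_2v_0}\,h_2^{-1}\,t_{v_1v_2}\,h_1^{-1}\,t_{v_0v_1}.
\end{equation}

\emph{Step 1: many relations.} Among the $q+1$ relations at $c$, more than $\sqrt q+1$ have the same cosets $h_iK_{v_i}$. Let $(h_i)$ be one of them, and replace $c$ by the corresponding chamber. Any other one, say $(k_i)$, then becomes the relation
\[
(h_0^{-1}k_0,\ k_1h_1^{-1},\ h_1k_2h_2^{-1}h_1^{-1}).
\]
So we may assume that more than $\sqrt q+1$ relations at $c$ lie in $K_{v_0}\times K_{v_1}\times K_{v_2}$.

\emph{Step 2: an $F$-structure.} For these relations $\hol(d)=\hol(c)$ by \eqref{eq:hol}, so $\hol(c)$ fixes more than $\sqrt q+1$ points. A non-trivial element of $\PGaL_2(q)$ fixes at most $\sqrt q+1$ points, hence $\hol(c)=1$. The semilinear maps of Lemma~\ref{lem:compatible} identify the coordinate fields of adjacent links, and we have just seen that these identifications are consistent around $c$. This property does not involve the groups $S_v$, and $G$ is chamber-transitive, so it holds around every chamber. Since $X$ is simply connected, it has an $F$-structure.

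\emph{Step 3: the cubic forms agree.} As $\hol(c)=1$, Proposition~\ref{prop:key} applies with $S_i=S_{v_i}$. The homomorphism $\chi$ is trivial on $K_{v_0}$, so $N_2/N_1$ is constant on at least four points. The same holds after rotating types. By Lemma~\ref{lem:cubic} we can identify the three sets $R_{v_i}$ with $\P(V)$ in such a way that the maps $t$ along the edges of $c$ become the identity. By equivariance every $t_{uw}$ is then given by an element of $C$.

\emph{Step 4: all $\hol(d)$ are trivial.} It suffices to consider chambers $d$ on $\{v_0,v_1\}$. Let $\rho_i\colon\Gamma_{v_i}\to C$ be the action on $\P(V)$. By \eqref{eq:hol},
\[
\hol(d)^{-1}=\rho_0(h_0)\rho_1(h_1)\rho_2(h_2),
\]
so the order of $\hol(d)$ divides $\delta$. By Step~2 it is linear, hence lies in $\gen{\varphi}$. If $3\nmid\delta$ it is trivial.

Suppose that $3\mid\delta$. Elements of $C$ of odd order act trivially on $S/S^3$. So there is a homomorphism $a_i\colon\Gamma_{v_i}\to S/S^3$ with $a_i(h)=h(x)/x$ for every point $x\in S$ of the link. It is surjective and its kernel has order prime to $3$, so the $3$-primary part of $\rho_i$ factors through $a_i$. Let $z(d)\in\P(V)\subseteq S$ be the color of $d$. The colors of the three chambers in \eqref{eq:relation} are conjugate under elements of $C$ of odd order. Hence $a_i(h_i)=z(d)/z(c)$ in $S/S^3$ for all $i$. We conclude that
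\[
\hol(d)=\varepsilon(z(d)/z(c))
\]
for a single homomorphism $\varepsilon\colon S\to\gen{\varphi}$. Now $\hol(d)$ fixes $z(d)$, and $\varphi$ fixes at most two points of $\P(V)$. So $\varepsilon$ is constant on $q-1$ points of $\P(V)$, and it is trivial by Lemma~\ref{lem:fibers}.

Since $X$ is simply connected, the maps $t_{uw}$ now identify all $R_v$ with $\P(V)$. This defines a coloring of the chambers in which every link is standard. By Lemma~\ref{lem:develop} the automorphisms preserving types and colors form a copy of $\Lambda_q$. The group $\Gamma$ permutes the color classes, so it normalizes this copy.
\end{proof}

The exception comes from the cyclic algebra over $\F_2(t)$ that is used in \cite{CMSZ}, completed at a place of degree $2$.

\begin{proposition}
There is a Singer lattice on the building of $\PGL_3(\F_4(\!(s)\!))$ that does not normalize any Singer cyclic lattice.
\end{proposition}

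\begin{proof}
Let $\calO=\F_8[\tau]$ be the twisted polynomial ring with $\tau a=a^2\tau$. Its center is $\F_2[t]$, where $t=\tau^3$, and all its one-sided ideals are principal. Let $K\cong\F_4(\!(s)\!)$ be the completion of $\F_2(t)$ at $\frakp=t^2+t+1$, with ring of integers $\calO_K$. The completion of $\calO$ at $\frakp$ is $M_3(\calO_K)$. Let $\Delta$ be the image of $\calO[1/t,1/\frakp]^\times$ in $\PGL_3(K)$, and let $v$ be the vertex of $M=\calO_K^3$.

For a sublattice $M'\subseteq M$ of finite index, the right ideal $\{a\in\calO\mid aM\subseteq M'\}$ contains a power of $\frakp$. If $b$ generates it, then $b$ is invertible in $\calO[1/\frakp]$ and $bM=M'$. So $\Delta$ is vertex-transitive. The stabilizer $\Delta_v$ is the image of $\calO[1/t]^\times=\F_8^\times\rtimes\gen{\tau}$, which has order $21$. Its non-trivial elements have no eigenvalues on $W=M/\frakp M\cong\F_4^3$. Indeed, the elements of $\F_8\setminus\F_2$ have degree $3$ over $\F_4$, and $(a\tau^{\pm1})^3=t^{\pm1}$ reduces to a non-cube in $\F_4$. Thus $\Delta_v$ is a Singer group of $\lk v$, and the type-preserving subgroup $\Gamma$ of $\Delta$ is a Singer lattice.

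Suppose that $\Gamma$ normalizes a Singer cyclic lattice $\Lambda$. By Theorem~\ref{thm:A}, $\Lambda\cong\Lambda_4$, so the two cubic forms on each panel have the same zeros over $L=\F_{64}$. The normalizer of $\Lambda_v$ in the collineation group of $\lk v$ has a unique subgroup of order $7$, which lies in $\Lambda_v$. So this subgroup is $\F_8^\times$, and the fixed points of $\Lambda_v$ over $L$ are the three eigenlines of $\F_8^\times$. The same holds at every vertex. We use the eigenlines as coordinate axes. By \eqref{eq:charts}, the zeros of the cubic form on a pencil are the lines through the coordinate points, and the zeros on a line are its intersections with the coordinate lines.

Take $b$ as above with $M/bM\cong\F_4$. Then $b=b_0+b_1\tau+b_2\tau^2$ has reduced norm $\frakp$. If we identify $\lk bv$ with $\P(W)$ by means of $b$, the two parametrizations of the panel of $\{v,bv\}$ are related by the reduction $\bar b\colon W/\ker\bar b\to\im\bar b$. So $\bar b$ takes each coordinate point into a coordinate line, and its matrix has a zero entry. The entries are conjugates of the $b_i$ multiplied by powers of $t$, hence $b_0b_1b_2=0$. But $b_0$ and $b_2$ are non-zero, because $\frakp$ has degree $2$ and is not divisible by $t$. If $b_1=0$, the reduced norm is $1+t^2\ne\frakp$. This is a contradiction.
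\end{proof}

\section{Census}\label{sec:census}

Let $\Omega'$ be the set of all Singer structures, of all cyclic ones, or of all cyclic Desarguesian ones. Put
\[
k=q+1,\qquad M=\delta^{4+\log_2q},\qquad t=\lceil(\log k)^2\rceil,\qquad\varepsilon=(k/2)^{-t}.
\]
For every fixed $j$, both $M^j\varepsilon$ and $M^j/k!$ tend to $0$.

\begin{lemma}\label{lem:estimates}
The following hold for large $q$.
\begin{enumerate}
\item A plane of order $q$ has at most $M$ collineations.
\item If $g,h\in\Sym(R)$ and $g$ moves at least $3t$ colors, then a uniformly random $\pi\in\Sym(R)$ satisfies $\pi g\pi^{-1}=h$ with probability at most $\varepsilon$.
\item A non-trivial permutation that fixes a Singer structure moves at least $3t$ colors.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper subplane has at most half the order of the plane. So the plane is generated by at most $4+\log_2q$ points, which gives (1).

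For (2), choose $t$ disjoint pairs $(r,gr)$ and reveal the values of $\pi$ on them in turn. Each condition $\pi(gr)=h\pi(r)$ holds with conditional probability at most $2/k$.

For (3), suppose that the permutation fixes $f$ colors. It is induced by a collineation $\alpha$ that normalizes the Singer group $H$ and fixes a point $x$. Then $\alpha$ fixes $f$ lines through $x$. For distinct such lines $\ell,\ell'$, the element $h\in H$ with $h\ell=\ell'$ commutes with $\alpha$. It determines the pair, since $\ell'$ joins $x$ and $hx$. The centralizer of $\alpha$ is a proper subgroup of $H$, so $f(f-1)\le\delta/3$.
\end{proof}

\begin{proposition}\label{prop:count}
The number of orbits of $\Sym(R)\times S_3$ on $\Omega'^3$ is $(1+o(1))\abs{\Omega'}^3/(6\,k!)$, and almost all orbits are free.
\end{proposition}

\begin{proof}
By Burnside's lemma we need to show that the fixed points of all non-trivial elements add up to $o(\abs{\Omega'}^3)$. Let $\fix(\pi)$ be the number of structures in $\Omega'$ fixed by $\pi\in\Sym(R)$. Stabilizers of structures have order at most $M$, so $\abs{\Omega'}\ge k!/M$ and $\sum_\pi\fix(\pi)\le M\abs{\Omega'}$. By Lemma~\ref{lem:estimates}(2) and (3), $\fix(\pi)\le M\varepsilon\abs{\Omega'}$ for $\pi\ne1$. So the elements $(\pi,1)$ contribute at most $M^3\varepsilon^2\abs{\Omega'}^3$.

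If a triple is fixed by $(\pi,\rho)$ with $\rho$ a transposition, then one entry leaves at most $M$ choices for $\pi$, and a second entry determines the third. So each transposition contributes at most $M\abs{\Omega'}^2$. Each $3$-cycle contributes at most $k!\abs{\Omega'}$. This proves the formula. The number of orbits exceeds $\abs{\Omega'}^3/(6\,k!)$ by at least half the number of non-free orbits, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
(1) Choose a triple in $\Omega'^3$ at random. Let $A\le\Sym(R)$ be the group induced on a pencil by the full point stabilizer of the plane $\omega_i$. Let $B$ be the group induced on a line by the full line stabilizer of $\omega_{i+1}$. The stabilizer in $G$ of an edge of type $\{i,i+1\}$ acts on its panel through $A\cap B$. Given $\omega_i$ and the orbit of $\omega_{i+1}$, the group $B$ is a uniformly random conjugate of a fixed group.

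The probability that $A\cap B$ contains an element moving at least $3t$ colors is at most $M^2\varepsilon$. The elements of $A$ that move fewer colors generate a subgroup, which is generated by at most $\log_2M$ of them. So they are all supported in one set of at most $3t\log_2M$ colors, and likewise for $B$. These two sets meet with probability at most $(3t\log_2M)^2/k$. Thus with probability $1-o(1)$ the intersection $A\cap B$ is trivial for all three $i$.

In that case an element of $G$ that fixes an edge fixes all chambers on it. It then fixes all adjacent chambers, and inductively it is trivial. So $G=\Gamma$. By Proposition~\ref{prop:count} and Corollary~\ref{cor:orbits}, $\Aut(X)=\Gamma$ for almost all isomorphism classes. Such a building is exotic because its automorphism group is discrete. A Singer lattice quasi-isometric to $\Gamma$ acts on $X$, so it is contained in $\Gamma$ and hence equal to it.

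(2) There are $k!/\abs{C}=k!/(3\eta)$ cyclic Desarguesian structures. Apply Proposition~\ref{prop:count}.

(3) By Proposition~\ref{prop:count} it suffices to show that at most half of all Singer structures are cyclic. Let $\Pi$ be a plane of prime order $q\equiv1\bmod3$ with a cyclic Singer group $T$. By Theorem~\ref{thm:classical}, $T$ is unique up to conjugacy. We use the classical construction of a non-abelian Singer group. By Hall's multiplier theorem \cite{Hal} there is a collineation $\psi$ that fixes a point and acts on $T$ by $q$th powers. It has order $3$. Write $T=T^3\times\gen{\zeta}$. Then $\psi$ centralizes $\zeta$ but not $T^3$, and $H=T^3\gen{\zeta\psi}$ is a non-abelian Singer group.

The normalizer $N(H)$ lies in $N(T^3)$. The latter group has an intransitive non-trivial normal subgroup, so it does not contain $\PSL_3(q)$. By Theorem~\ref{thm:classical}(2) it normalizes $T$. So $\Pi$ carries $k!/[N(T):T]$ cyclic structures, and at least $k!/[N(H):H]\ge k!/[N(T):T]$ non-cyclic ones.
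\end{proof}

\end{document}
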